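\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\Ht}{\widetilde{H}^{Kh}}
\newcommand{\h}{\mathbf{h}}

\title{A short proof that non $A$-adequate diagrams have trivial tail homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rozansky conjectured, and Lee proved, that the tail homology of a non $A$-adequate link diagram vanishes. We give a short proof, with the same vanishing range, by counting caps on one cabled crossing. The only property of the categorified Jones--Wenzl projector that it uses is that the projector lies in nonnegative homological degrees.
\end{abstract}

\maketitle
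\tableofcontents

\section{Introduction}

Each crossing of a link diagram $D$ has two resolutions, called $A$ and $B$, and a \emph{Kauffman state} selects one of them at every crossing. Selecting $A$ everywhere turns $D$ into disjoint circles. These are the vertices of the \emph{all-$A$ state graph} $s_A(D)$. Every crossing contributes an edge, which joins the circles containing the two arcs of its resolution.

\begin{defn}
The diagram $D$ is \emph{$A$-adequate} if no edge of $s_A(D)$ is a loop.
\end{defn}

Armond \cite{Arm13} and Garoufalidis and L\^e \cite{GL15} proved that the lowest coefficients of the colored Jones polynomials of a link with an $A$-adequate diagram stabilize to a power series, the \emph{tail}. Rozansky \cite{Roz14b} lifted this to homology. For any diagram $D$ he arranged the shifted colored Khovanov homology groups $\Ht(D,n)$ into a direct system. Its limit $H^{\infty}(D)$, the \emph{tail homology}, categorifies the tail when $D$ is $A$-adequate. For the remaining diagrams he predicted the following, which we state in the conventions of \cite{Lee18}.

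\begin{conj}[{\cite[Conjecture 2.14]{Roz14b}}]\label{conj:main}
$H^{\infty}(D)=0$ for every diagram $D$ that is not $A$-adequate.
\end{conj}

\subsection{Main result}
Lee settled the conjecture by proving the following theorem. The purpose of this paper is to give a simpler proof of it.

\begin{thm}[{\cite[Section 4]{Lee18}}]\label{thm:main}
Let $D$ be a link diagram that is not $A$-adequate, and let $n\geq 1$. Then
\[ \Ht_{i,*}(D,n)=0 \quad\text{for all } i\leq n-1. \]
Consequently $H^{\infty}(D)=0$.
\end{thm}

Choose a crossing that gives a loop in $s_A(D)$, and expand everything outside its $n$-cable into crossingless tangles. A tangle occurring in homological degree $p$ puts at least $n-p$ caps on top of the cabled crossing. If there are $w$ caps, an isotopy removes at least $w$ negative crossings, so there is no homology below degree $w$. The two contributions add up to at least $n$.

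The argument never looks inside the projector. It therefore applies equally to the ordinary Khovanov complex of the $n$-cable of $D$, or of a satellite obtained by inserting tangles into that cable; see Theorem \ref{thm:general}.

\subsection{Relation to earlier work}
The case $n=1$ is due to Khovanov \cite[Section 7.7]{Kho00}. For the colored Jones polynomial, Lee \cite{Lee14} showed that a loop in $s_A(D)$ forces a gap, linear in $n$, between the degree and its diagrammatic bound. Kalfagianni and Lee \cite{KL23} obtained a quadratic gap for knots.

Two ideas below are taken from \cite{Lee18}: isolating the cable of a loop crossing, and counting the $B$-resolutions needed to connect its top to its bottom. Lee surrounds this crossing by four projectors and classifies the states they do not annihilate. She then compares each surviving state with a twisted colored unknot by iterating three local transformations from \cite{Roz14b}, two of which rest on mapping cone presentations of the projector. Here all of these steps are replaced by Lemma \ref{lem:caps}, which concerns ordinary link diagrams and needs only invariance under Reidemeister moves.

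Bounding homological degrees by pulling caps through a braid is a known technique. It appears in the work of Sto\v{s}i\'c on torus knots \cite{Sto07}, of Rozansky on the projector \cite{Roz14a}, and of Islambouli and Willis on infinite braids \cite{IW18}. Our observation is that one such estimate, for a single cabled crossing, is enough to prove Theorem \ref{thm:main}.

\subsection{Organization}
Sections \ref{sec:background} and \ref{sec:tail} fix conventions and state the results we quote. The whole proof is in Section \ref{sec:proof}.

\section{Background}\label{sec:background}

\subsection{The Khovanov bracket of a tangle}
We use Bar-Natan's category of crossingless tangles and cobordisms \cite{BN05}. Differentials lower the homological degree by one, and $\h$ denotes the shift that raises it by one. The quantum grading plays no role and is suppressed.

For a tangle diagram $T$, let $C(T)$ be its cube of resolutions, graded as follows. The term of degree $i$ is the direct sum of the resolutions of $T$ with exactly $i$ crossings $B$-resolved. The differential is the signed sum of the saddles that change one $B$ to an $A$. Thus $C(T)$ lies in nonnegative degrees and does not depend on an orientation.

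If $T$ is oriented, a crossing is \emph{negative} when its orientation-preserving resolution is the $B$-resolution. Let $c_-(T)$ be the number of negative crossings.

\begin{thm}[{\cite[Theorems 1 and 2]{BN05}}]\label{thm:BN}
\leavevmode
\begin{enumerate}[(a)]
\item If two oriented tangle diagrams $T$ and $T'$ represent tangles that are isotopic relative to their endpoints, then there is a homotopy equivalence
\[ C(T)\simeq \h^{\,c_-(T)-c_-(T')}\,C(T'). \]
\item The complex of a diagram glued from tangles is the planar tensor product of their complexes, and this product preserves homotopy equivalences.
\end{enumerate}
\end{thm}

To match the conventions, note that $\h^{-c_-(T)}C(T)$ is Bar-Natan's invariant of the mirror image of $T$, with the homological degrees negated.

Fix any commutative coefficient ring. Khovanov's TQFT assigns to each circle a free module of rank two in homological degree zero. For a closed diagram $E$, let $\Ht_i(E)$ be the $i$th homology of the complex obtained by applying this TQFT to $C(E)$. That complex depends only on $E$ as a diagram on $S^2$, and we draw closed diagrams there.

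\subsection{Decorated cables and the Jones--Wenzl projector}
The $n$-cable $D^n$ of $D$ replaces every strand by $n$ parallel strands in the blackboard framing.

\begin{defn}
A \emph{decorated $n$-cable} $\mathbf{D}$ of $D$ is $D^n$ together with finitely many disjoint boxes, possibly none. Each box lies across the $n$ parallel strands over an edge of $D$, and carries a complex of crossingless $(n,n)$-tangles that lies in nonnegative homological degrees.
\end{defn}

We define $C(\mathbf D)$ as the planar tensor product of the complexes of the crossings and those in the boxes. Applying the TQFT and taking homology gives $\Ht_i(\mathbf D)$.

The categorified Jones--Wenzl projector $P_n$ is a complex of crossingless $(n,n)$-tangles in nonnegative degrees \cite[Theorem 2.7]{Roz14a}, so it may be placed in a box. We need nothing else about it.

\section{The tail homology}\label{sec:tail}

Let $\mathbf D_P$ be the decorated $n$-cable of $D$ with a box containing $P_n$ on each component. The colored homology $H^{Kh}(D,n)$ of \cite{Roz14b,Lee18} is computed from the complex of $\mathbf D_P$, but with the $A$- and $B$-resolutions of each crossing in degrees $-\frac12$ and $\frac12$. If $D$ has $c(D)$ crossings and $s_A(D)$ has $|s_A(D)|$ vertices, the \emph{shifted homology} is
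\[ \Ht(D,n)=\h^{\frac12 n^2c(D)}\,\mathbf q^{\,n|s_A(D)|}\,H^{Kh}(D,n), \]
where $\mathbf q$ shifts the quantum grading. Since $D^n$ has $n^2c(D)$ crossings, the homological shift moves the two resolutions of each crossing to degrees $0$ and $1$. Hence
\begin{equation}\label{eq:shifted}
\Ht_{i,*}(D,n)=\Ht_i(\mathbf D_P).
\end{equation}

Rozansky constructs degree-preserving maps $f_n\colon \Ht(D,n)\to\Ht(D,n+1)$ \cite[Theorem 2.13]{Roz14b}. The \emph{tail homology} is their direct limit,
\[ H^{\infty}(D)=\varinjlim_n \Ht(D,n). \]
These maps enter below only through this definition.

\section{Proof of Conjecture \ref{conj:main}}\label{sec:proof}

\subsection{A tool for bounding the homological degree}

\begin{lem}\label{lem:tool}
Let $E$ be a link diagram and let $T$ be the part of $E$ inside a disk. Suppose that $T$, with some orientation, is isotopic relative to its endpoints to a diagram $T'$ with $c_-(T)-c_-(T')\geq r$. Then $\Ht_i(E)=0$ for $i<r$.
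\end{lem}

\begin{proof}
Let $E'$ be $E$ with $T$ replaced by $T'$. By Theorem \ref{thm:BN}, $C(E)\simeq \h^{s}C(E')$ with $s\geq r$, and $C(E')$ lies in nonnegative degrees. The orientation of $T$ need not extend to $E$, because the complexes being glued do not depend on it.
\end{proof}

\subsection{Decomposition over Kauffman states}
From now on, $\ell$ is a crossing of $D$ whose edge in $s_A(D)$ is a loop, and $\mathbf D$ is a decorated $n$-cable of $D$. View $\ell$ so that its $A$-resolution consists of two vertical arcs.

Let $X$ be the $n$-cable of $\ell$. It is a braid with $2n$ upper and $2n$ lower endpoints, in which one bundle of $n$ strands passes over another. Its crossings form an $n\times n$ grid, and each of them has a vertical $A$-resolution. Let $\Delta\subset S^2$ be the disk complementary to $X$. Let $Y$ be the part of $\mathbf D$ in $\Delta$, which includes all the boxes, and let $C(Y)$ be its complex.

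Consider a crossingless tangle $M$ in $\Delta$ with the same endpoints as $X$. An arc of $M$ is a \emph{cap} if it joins two upper endpoints, and a \emph{through strand} if it joins an upper endpoint to a lower one. Writing $w(M)$ and $t(M)$ for the numbers of caps and through strands, we have
\begin{equation}\label{eq:count}
2w(M)+t(M)=2n.
\end{equation}

\begin{lem}\label{lem:states}
If $M$ occurs in homological degree $p$ of $C(Y)$, then $w(M)\geq n-p$.
\end{lem}

\begin{proof}
The tangle $M$ comes from choosing a crossingless tangle in each box and a Kauffman state on the crossings of $Y$. The boxes contribute nonnegative degrees, so the state has at most $p$ $B$-resolutions. Let $M_0$ have the same tangles in the boxes as $M$, but the $A$-resolution at every crossing. We claim that $t(M_0)=0$.

Give every crossing of $D$ other than $\ell$ the $A$-resolution. Outside $\ell$ this leaves some circles and two disjoint arcs. If these arcs ran from top to bottom, one would join the two left endpoints and the other the two right endpoints. The two vertical arcs at $\ell$ would then lie on different circles, and $\ell$ would not give a loop. So one arc joins the upper endpoints and the other joins the lower ones.

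The all-$A$ resolution of a cabled crossing is the cable of its $A$-resolution. Hence $M_0$ lies in disjoint thin bands around these arcs and circles, with each box inside one band. No band reaches both upper and lower endpoints, which proves the claim.

Now pass from $M_0$ to $M$ by changing at most $p$ resolutions, one at a time. After each change, all but at most two components are components that were already present, so $t$ increases by at most $2$. Thus $t(M)\leq 2p$, and \eqref{eq:count} gives $w(M)\geq n-p$.
\end{proof}

\subsection{Caps on a cabled crossing}

\begin{lem}\label{lem:caps}
For every crossingless tangle $M$ in $\Delta$, the link diagram $X\cup M$ satisfies
\[ \Ht_i(X\cup M)=0\quad\text{for } i<w(M). \]
\end{lem}

\begin{proof}
Put $w=w(M)$; we may assume $w\geq 1$. A closed circle of $M$ only tensors the complex with a free module in degree zero, so we may erase all such circles. Number the upper endpoints $1,\dots,2n$ from left to right. The two bundles end at $\{1,\dots,n\}$ and $\{n+1,\dots,2n\}$. Since the arcs of $M$ are disjoint, the endpoints between the two ends of a cap are paired with one another by caps. There are two cases, shown in Figure \ref{fig:cases}.

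\smallskip
\emph{Case 1: some cap has both ends on the same bundle.}
Taking an innermost such cap, we may assume that its ends are adjacent. Together with the two strands of $X$ that it joins, it forms a hairpin lying entirely over, or entirely under, the $n$ strands of the other bundle.

Let $T$ be the tangle in a thin disk around the hairpin, oriented arbitrarily. Each of the $n$ strands crosses the hairpin twice, with opposite signs, so $c_-(T)=n$. Retracting the hairpin by $n$ Reidemeister II moves removes all crossings of $T$. Lemma \ref{lem:tool} applies with $r=n\geq w$.

\smallskip
\emph{Case 2: every cap has one end on each bundle.}
Then the caps are nested, and they join $n+1-j$ to $n+j$ for $j=1,\dots,w$. The strands ending at these points cross one another in the $w\times w$ subgrid at the top corner of $X$. This subgrid and the caps form a tangle $T$, which is the $w$-cable of a curl.

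Orient the $w$ strands of $T$ in parallel. At every crossing of $T$ one strand runs up and the other runs down, so the vertical $A$-resolution does not preserve the orientation. Hence $c_-(T)=w^2$. Pulling a curl in a ribbon tight turns it into a full twist of the ribbon. So $T$ is isotopic, relative to its endpoints, to a full twist braid $T'$ on $w$ strands, which has only $w(w-1)$ crossings. Lemma \ref{lem:tool} applies with $r=w^2-w(w-1)=w$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6]
\foreach \s in {0,9}{
  \begin{scope}[xshift=\s cm]
  \foreach \a in {1,2,3}{\draw (\a+3,0)--(\a,3);}
  \foreach \a in {1,2,3}{
    \draw[white,line width=5pt] (\a+0.3,0.3)--(\a+2.7,2.7);
    \draw (\a,0)--(\a+3,3);}
  \end{scope}}
\draw[very thick] (1,0)--(4,3) arc (180:0:0.5) --(2,0);
\node at (3.5,-0.8) {Case 1};
\begin{scope}[xshift=9cm]
\draw (3,3) arc (180:0:0.5);
\draw (2,3) arc (180:0:1.5);
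\draw[dashed] (3.5,1)--(5.5,3) arc (0:180:2) --cycle;
\node at (3.5,-0.8) {Case 2};
\end{scope}
\end{tikzpicture}
\caption{The cabled crossing $X$ for $n=3$. On the left, the hairpin is drawn thick. On the right, $w=2$ and the dashed curve encloses the cabled curl.}
\label{fig:cases}
\end{figure}

\subsection{Combining the two estimates}

\begin{thm}\label{thm:general}
If $D$ is not $A$-adequate, then every decorated $n$-cable $\mathbf D$ of $D$ has $\Ht_i(\mathbf D)=0$ for $i<n$.
\end{thm}

\begin{proof}
The complex $C(\mathbf D)$ is the planar tensor product of $C(Y)$ and $C(X)$. After applying the TQFT, it is the total complex of a double complex $K_{p,s}$, where $p\geq0$ is the degree in $C(Y)$ and $s\geq 0$ is the degree in $C(X)$.

The column $K_{p,*}$ is the direct sum of the complexes of the link diagrams $X\cup M$, as $M$ runs over the summands of $C(Y)$ in degree $p$. Taking the homology of the columns first gives a spectral sequence with
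\[ E^1_{p,s}=\bigoplus_M \Ht_s(X\cup M)\ \Longrightarrow\ \Ht_{p+s}(\mathbf D). \]
It converges because the double complex lies in the first quadrant. If $p+s<n$, then $s<n-p\leq w(M)$ for every such $M$ by Lemma \ref{lem:states}, so $E^1_{p,s}=0$ by Lemma \ref{lem:caps}. Therefore $\Ht_i(\mathbf D)=0$ for $i<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} to $\mathbf D_P$. By \eqref{eq:shifted}, $\Ht_{i,*}(D,n)=0$ whenever $n>i$. For each fixed $i$, the direct system defining $H^{\infty}_{i,*}(D)$ is thus eventually zero, and so its limit is zero.
\end{proof}

\end{document}
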